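\documentclass[aps,prl,floatfix,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Gauged $B-L$ Leptogenesis with an Unsuppressed Sneutrino Bilinear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a supersymmetric $B-L$ model, broken at a few TeV with a
gauge coupling of order one, can produce the observed baryon asymmetry
without a mass degeneracy and without suppressing the bilinear
$\tilde N^c\tilde N^c$. We add one neutral gaugino, which mixes weakly
with the $B-L$ gaugino. Its late decays create opposite lepton and
slepton asymmetries. The sleptons then lose their lepton number by
decaying into a sneutrino that the bilinear has made real. We include
the washout that accompanies the CP asymmetry and derive a closed-form
lower bound on the solution of the Boltzmann equations. For zero initial
abundance and a maximal phase, it gives $Y_B\geq2.2\times10^{-10}$ at
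$g_{B-L}=1$, $M_{Z'}=17$ TeV, and $Y_B\geq4.9\times10^{-10}$ at
$g_{B-L}=0.3$, $M_{Z'}=5.9$ TeV. No cancellation in the neutrino mass
matrix is needed.
\end{abstract}

\maketitle

Observations fix the baryon number of the Universe per unit entropy
at \cite{Planck}
\begin{equation}
Y_B=n_B/s\simeq0.87\times10^{-10}.
\label{obs}
\end{equation}
We use $s=2\pi^2g_\star T^3/45$ and the Hubble rate
$H=1.66\sqrt{g_\star}\,T^2/M_{\rm Pl}$, with
$M_{\rm Pl}=1.22\times10^{19}$ GeV. Leptogenesis \cite{FY} relates this
number to the seesaw mechanism, but with hierarchical singlet neutrinos
it requires masses above about $10^9$ GeV \cite{DI}.

Lowering this scale is especially hard if $B-L$ is gauged and broken near
the TeV scale, because the $Z'$ boson keeps the singlet neutrinos close
to equilibrium. Studies of this case have relied on a resonance between
nearly degenerate neutrinos \cite{resonant,Zprime} or sneutrinos
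\cite{soft,Chun}, even when the production is nonthermal \cite{DK}.
Nonresonant TeV mechanisms are known for neutrinos without gauge
interactions \cite{Racker1,Racker2,scalar}. A recent version with gauged
$L_\mu-L_\tau$ takes the $Z'$ to be decoupled \cite{SZ}.

Kajiyama, Khalil, Ma and Okada \cite{KKMO} proposed to obtain a large CP
asymmetry from the $B-L$ gaugino interaction itself. They considered
$N_1\to\Psi\tilde N^c_3$, where $\Psi$ is a light $B-L$ neutralino, and
stored the asymmetry in $\tilde N^c_3$ until its decay. In their examples
$M_{N3}=6$ TeV, $M_{\tilde N^c_3}=300$ GeV and $Y_\nu=3\times10^{-8}$, so
the sneutrino width is about
$3(Y_\nu M_{N3})^2/(8\pi M_{\tilde N^c_3})\sim10^{-11}$ GeV. This small
width causes two difficulties.

First, the bilinear $B_N^2\tilde N^c\tilde N^c$, which they assume to
vanish, must obey $|B_N^2|\lesssim10^{-8}$ GeV$^2$ to prevent
oscillations. Its natural size is $10^6$ GeV$^2$ or more. Second, cutting
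their loop diagrams gives the reaction
$\Psi\tilde N^c_3\to\Psi\tilde N^{c*}_3$, which is absent from their list
of rates. We estimate
$\sigma\sim1/(64\pi M_{N3}^2)\sim10^{-10}$ GeV$^{-2}$. With
$n_\Psi\gtrsim6\times10^4$ GeV$^3$ for $T\geq100$ GeV, its rate is of
order $10^{-5}$ GeV or more. Only about $10^{-6}$ of the sneutrino
asymmetry then reaches the leptons, even if $B_N^2=0$.

Here we keep gaugino interactions as the source of CP violation and
remove both difficulties. The asymmetry is stored in ordinary leptons,
and a large $B_N^2$ is used to destroy the compensating charge. The
bilinear splits a sneutrino into two real scalars, of which we call the
lighter $\phi$. We add one Majorana fermion $P$ of mass $M$, neutral
under all gauge groups, and take one slepton doublet $\tilde\ell$, of
$\tau$ flavor and mass $m$, to be light:
\begin{equation}
m_\phi<m<M\leq M_{Ni}.
\label{order}
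\end{equation}
All other superpartners and the second Higgs doublet are well above $M$.
The decays $P\to\ell\tilde\ell^*$ and $P\to\bar\ell\tilde\ell$ conserve
lepton number, so neutrino masses do not bound their CP asymmetry as in
Ref.~\cite{DI}. Lepton number is lost afterwards in
$\tilde\ell\to\phi h^*$, where $h$ is the light Higgs doublet.

Two ingredients come from earlier work. Pierce and Shakya \cite{PS} used
the freeze-in and late decay of a hidden gaugino for baryogenesis. They
needed $R$-parity violation, which the present gauge symmetry forbids.
Racker \cite{Racker1,Racker2} showed, in the inert doublet model, that a
massive scalar decay product suppresses washout if its own asymmetry is
erased. There the erasure comes from scatterings with a rate proportional
to $\lambda_5^2$, where $\lambda_5$ is the $\Delta L=2$ quartic coupling
and $m_\nu\propto\lambda_5$. The examples of Ref.~\cite{Racker2} have
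$\lambda_5=10^{-5}$--$10^{-3}$, while the corresponding slepton coupling
in our model is of order $10^{-9}$. The new step is the on-shell decay
into $\phi$. Its rate is of first order in the effective $\Delta L=2$
coupling, and we will show that this suffices.

The visible sector is that of Ref.~\cite{KKMO}. It has the type-I seesaw,
and Higgs superfields $\hat\chi_{1,2}$ with $B-L=\mp2$, mass parameter
$\mu'$ and VEVs $v'\sin\theta$, $v'\cos\theta$. We write $g=g_{B-L}$, so
that $M_{Z'}=2\sqrt2\,gv'$. We take $\theta\simeq\pi/4$, real visible
gaugino masses and $\mu'$, and flavor-diagonal slepton masses. Kinetic
mixing with hypercharge is neglected.

We identify $P$ with the gaugino of an unbroken $U(1)$ under which no
field is charged \cite{IRW}. Let its vector superfield $V'$ have kinetic
mixing $\xi$ with that of $B-L$. A small $\xi$ is protected by the
symmetry $V'\to-V'$. The shift $V'\to V'-\xi V_{B-L}$ decouples the hidden
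photon and leaves
\begin{equation}
{\cal L}=-\tfrac12MPP-\delta\,P\lambda+h.c.,\qquad|\delta|=\xi M,
\end{equation}
where $\lambda$ is the $B-L$ gaugino. We have made $M$ real, so the phase
of the hidden gaugino mass now resides in $\delta$.

The gaugino $\lambda$ mixes with one higgsino combination through
\begin{equation}
{\cal M}=\begin{pmatrix}M_{B-L}&M_{Z'}\\M_{Z'}&-\mu'\end{pmatrix},
\qquad M_{B-L},\ \mu'>M.
\end{equation}
To first order in $\delta$, the admixture $U$ of these two fields in the
eigenstate $P$ solves ${\cal M}U+(\delta,0)^T=MU^*$. Its gaugino
component is
\begin{eqnarray}
U_\lambda&=&-\frac{{\rm Re}\,\delta}{M_{B-L}-M+M_{Z'}^2/(\mu'+M)}
\nonumber\\
&&-\frac{i\,{\rm Im}\,\delta}{M_{B-L}+M+M_{Z'}^2/(\mu'-M)}.
\label{mix}
\end{eqnarray}
Thus $P$ couples to each quark or lepton of charge $Q$ and its sfermion
with strength $\sqrt2\,gQU_\lambda$. We denote the lepton coupling by
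$\kappa$. Its modulus and phase are free parameters.

Integrating out the heavy gauginos gives
\begin{equation}
{\cal L}=-\kappa\,P{\cal O}+\tfrac12C\,{\cal O}{\cal O}
-a\,\phi\,\tilde\ell\!\cdot\!h+h.c.,
\label{lag}
\end{equation}
where ${\cal O}=\tilde\ell^\dagger\ell$ and
\begin{equation}
C=\frac{2g^2}{M_{B-L}+M_{Z'}^2/\mu'}
+\frac{g_Y^2}{2M_{\tilde B}}+\frac{g_2^2}{2M_{\tilde W}}.
\label{C}
\end{equation}
The first term is $2g^2({\cal M}^{-1})_{11}$. The wino gives the same
operator because
$(\tilde\ell^\dagger\sigma^A\ell)(\tilde\ell^\dagger\sigma^A\ell)
={\cal OO}$. The coupling $a$ collects the soft neutrino trilinear and the
$F$-terms proportional to $Y_\nu M_N$ and $Y_\nu\mu$. The $Z'$ does not
deplete $P$, because its coupling to $PP$ is of order $\delta^2$.

We now compute the CP asymmetry. By Eq.~(\ref{order}), the only relevant
decays of $P$ are into $\ell\tilde\ell^*$ and $\bar\ell\tilde\ell$. With
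$r=m^2/M^2$, the total width and the asymmetry are
\begin{eqnarray}
\Gamma&=&\frac{|\kappa|^2M}{8\pi}(1-r)^2,
\label{width}\\
\epsilon&=&\left[\Gamma(P\to\ell\tilde\ell^*)
-\Gamma(P\to\bar\ell\tilde\ell)\right]/\Gamma.
\end{eqnarray}
The two final states rescatter into each other. Up to a phase, the
amplitude for $\tilde\ell_i\bar\ell_j(k)\to\tilde\ell^*_l\ell_n(k')$ is
\begin{equation}
C^*\sqrt{2k\!\cdot\!k'}\,
(\delta_{ij}\delta_{ln}+\delta_{in}\delta_{lj}).
\label{amp}
\end{equation}
The absorptive part of the one-loop decay amplitude has three factors.
The cutting rule gives $1/2$. Contracting Eq.~(\ref{amp}) with the
isosinglet $\delta_{ij}$ gives 3, of which 2 is the self-energy and 1 the
vertex contribution. The cut lepton line gives the phase-space integral
$\int d\Phi_2\,k^\mu=(1-r)^2p_P^\mu/(16\pi)$, in which the Dirac equation
replaces $p_P$ by $M$. The two decay amplitudes are therefore
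proportional to
\begin{equation}
\kappa^*+i\eta\kappa C^*,\quad\kappa+i\eta\kappa^*C,\qquad
|\eta|=\frac{3M(1-r)^2}{32\pi}.
\end{equation}
Their squared moduli differ by $-4\eta\,{\rm Im}(\kappa^2C^*)$, so
\begin{equation}
|\epsilon|=\frac{3}{16\pi}M|C|(1-r)^2|\sin\alpha|,\quad
\alpha=\arg(\kappa^2C^*).
\label{eps}
\end{equation}
Either sign of $\epsilon$ is available. This agrees with the
heavy-mediator limit of the asymmetry in Ref.~\cite{Racker2}, and it
contains no small mass difference in a denominator.

The baryon asymmetry arises in four steps:
\begin{enumerate}
\item Decays of the heavy sfermions produce $P$ at temperatures of a few
TeV.
\item At $T\sim200$ GeV, $P$ decays and creates opposite asymmetries in
$\ell$ and $\tilde\ell$.
\item The rescattering (\ref{amp}) cancels part of the two asymmetries
against each other. The rest of the slepton asymmetry is removed by
$\tilde\ell\to\phi h^*$.
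\item Sphalerons act on the lepton asymmetry that remains.
\end{enumerate}
We describe these steps by leading-order Boltzmann equations, with
Maxwell-Boltzmann reaction densities and adiabatic expansion. The
inequalities below refer to the solution of these equations.

The first step is freeze-in \cite{freezein}. Let the squarks and the
other sleptons have a common mass $m_0$, and set $\beta=M/m_0$. They have
$\sum Q^2=4+7=11$. Their widths into $P$, summed over particles and
antiparticles, and the associated reaction density are
\begin{eqnarray}
\Gamma_0&=&22\,\frac{|\kappa|^2m_0}{16\pi}(1-\beta^2)^2,\\
\gamma_0&=&\frac{\Gamma_0m_0^2T}{2\pi^2}K_1(u),\qquad u=\frac{m_0}{T}.
\end{eqnarray}
We start from $Y_P=0$ at a temperature well above $m_0$. We omit the
other production channels, which increase $Y_P$ while $P$ is
underabundant, and the time dilation of its decay. Then
\begin{equation}
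\dot Y_P=\frac{\gamma_0}{s}
-\left(\frac{\gamma_0}{n_P^{eq}}+\Gamma\right)Y_P,
\end{equation}
with $n_P^{eq}=M^2TK_2(\beta u)/\pi^2$. Once production has ended,
$Y_P\geq e^{-\Gamma t}e^{-\tau}\int dt\,\gamma_0/s$, where
$\tau=\int dt\,\gamma_0/n_P^{eq}$. We use $dt=u\,du/H(m_0)$,
$\int_0^\infty u^3K_1du=3\pi/2$, and
\begin{equation}
\frac{K_1(u)}{K_2(\beta u)}\leq\frac{K_{3/2}(u)}{K_{3/2}(\beta u)}
\leq\sqrt\beta\,e^{-(1-\beta)u}.
\end{equation}
With $k_0=\Gamma_0/H(m_0)$, this gives $Y_P\geq Y_0e^{-\Gamma t}$, where
\begin{equation}
Y_0=\frac{135\,k_0}{8\pi^3g_\star}
\exp\left[-\frac{k_0}{2\beta^{3/2}(1-\beta)^2}\right].
\label{Y0}
\end{equation}
In this step we use the full $g_\star=251.25$, which underestimates the
yield. If $v'$ is smaller at high temperature, Eq.~(\ref{mix}) shows that
$|\kappa|$ is larger and production is faster.

For the third step we need two rates. With $z=m/T$ and
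$\rho=m_\phi^2/m^2$, a slepton decays at the thermally averaged rate
\begin{equation}
D=\Gamma_d\frac{K_1(z)}{K_2(z)},\qquad
\Gamma_d=\frac{|a|^2(1-\rho)}{16\pi m}.
\label{Gd}
\end{equation}
It can also turn into an antislepton by scattering on a thermal
antilepton. The squared isospin factor in Eq.~(\ref{amp}) sums to 12, so
the summed cross section is $\sigma=3|C|^2p^2/(2\pi E^2)$. Here $E$ is
the center-of-mass energy and $p=(E^2-m^2)/(2E)$. The reaction density is
\begin{eqnarray}
\gamma_R&=&\frac{T}{4\pi^4}\int_m^\infty\!dE\,E^2p^2\sigma K_1(E/T)
\nonumber\\
&=&\frac{3|C|^2T}{8\pi^5}\int_m^\infty\!dE\,p^4K_1(E/T)
\nonumber\\
&\leq&\frac{9|C|^2T^6}{\pi^5}K_1(z).
\end{eqnarray}
The last line uses $p\leq E-m$ and the fact that $e^xK_1(x)$ decreases.
Dividing by the slepton density $m^2TK_2(z)/\pi^2$ gives the rate per
slepton,
\begin{equation}
R\leq\Gamma_r(T)\frac{K_1(z)}{K_2(z)},\qquad
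\Gamma_r(T)=\frac{9|C|^2T^5}{\pi^3m^2}.
\label{Gr}
\end{equation}
This is the counterpart of the reaction omitted in Ref.~\cite{KKMO}. Here
it is suppressed by $T^2/m^2$, because a light fermion must flip its
helicity in scattering off a heavy scalar.

Let $Y_\Delta$ and $Y_\Sigma$ be the difference and the sum of the
slepton and antislepton abundances. Let $Y_L$ be the abundance of
$L_\tau-B/3$, with the sleptons included. To first order in the
asymmetries,
\begin{eqnarray}
\dot Y_\Delta&=&-\epsilon\Gamma(Y_P-Y_P^{eq})
-2R\left(Y_\Delta-Y_\Sigma\frac{\mu_\ell}{T}\right)
\nonumber\\
&&-D\left(Y_\Delta+Y_\Sigma^{eq}\frac{\mu_h}{T}\right),
\label{BE1}\\
\dot Y_L&=&-D\left(Y_\Delta+Y_\Sigma^{eq}\frac{\mu_h}{T}\right).
\label{BE2}
\end{eqnarray}
The real field $\phi$ carries no asymmetry, and this is where
$B_N^2\neq0$ is used. We take $\phi$ to have its equilibrium density and
return to this assumption below.

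Since $D/H\gtrsim5\times10^5$ when the final asymmetry is made,
$Y_\Delta$ takes the value at which the right side of Eq.~(\ref{BE1})
vanishes. Substitution in Eq.~(\ref{BE2}) gives
\begin{eqnarray}
\dot Y_L&=&f\epsilon\Gamma(Y_P-Y_P^{eq})-WY_L,
\label{BE}\\
f&=&\frac{D}{D+2R}\geq\frac{\Gamma_d}{\Gamma_d+2\Gamma_r(T)},
\label{f}\\
WY_L&=&(1-f)D\,(Y_\Sigma\mu_\ell+Y_\Sigma^{eq}\mu_h)/T.
\end{eqnarray}
Rescattering therefore reduces the source by the factor $f$. However fast
it is, the washout $W$ is limited by the small rate $D$ and by the slepton
abundance.

The chemical potentials follow from the usual equilibrium
conditions \cite{HT}. Sphalerons give $9\mu_q+\sum_i\mu_{\ell_i}=0$, and
hypercharge neutrality gives $\mu_h=-12\mu_q/7$. The density of $L_i-B/3$
is $(3\mu_{\ell_i}-\mu_h-4\mu_q)T^2/6$. With only the $\tau$ charge
nonzero,
\begin{equation}
(\mu_\ell,\ \mu_h)=\frac{(221,\ 36)}{711}\,\frac{6sY_L}{T^2}.
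\end{equation}
The excess $Y_\Sigma-Y_\Sigma^{eq}$ is at most $\Gamma Y_P/D$. It adds
about $10^2Y_P$, a per cent effect, to $\int W dt$, and we drop it. Using
$sY_\Sigma^{eq}=2m^2TK_2(z)/\pi^2$, we find
$W\leq0.44\,\Gamma_dz^2K_1(z)$. Since $K_1\leq K_2$ and
$(z^3K_3)'=-z^3K_2$, the total washout below a temperature $T_1=m/z_1$
obeys
\begin{equation}
\int_{t_1}^\infty Wdt\leq w\equiv
0.44\,\frac{\Gamma_d}{H(m)}\,z_1^3K_3(z_1).
\label{w}
\end{equation}
From here on $g_\star=106.75$.

Sphalerons freeze out near 132 GeV \cite{sph}. We count only the
asymmetry made above $T_2=140$ GeV, and use the smallest value, $12/37$,
of the conversion factor \cite{HT,KS}. We choose
\begin{equation}
\Gamma=5H(T_2),\qquad T_1=\sqrt{5/2}\;T_2=221~{\rm GeV},
\label{choice}
\end{equation}
so that $x=\Gamma t=\Gamma/(2H)$ runs from 1 to $5/2$ between $T_1$ and
$T_2$. In the examples below, $Y_P^{eq}<10^{-10}$ in this interval and can
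be neglected. The source has a fixed sign for $T<M/7$, where
$Y_P>Y_P^{eq}$, and anything made earlier is erased by a washout exponent
above $10^2$. Discarding the asymmetry made before $T_1$ therefore only
lowers the result.

Define $f_2=\Gamma_d/[\Gamma_d+2\Gamma_r(T_2)]$. Since
$\Gamma_r\propto T^5$, Eq.~(\ref{f}) gives
$f\geq f_2(T_2/T)^5=f_2(2x/5)^{5/2}$ for $T\geq T_2$. Integrating
Eq.~(\ref{BE}), we obtain
\begin{equation}
|Y_L(T_2)|\geq|\epsilon|f_2Y_0e^{-w}
\left(\frac25\right)^{5/2}\!\!\int_1^{5/2}\!x^{5/2}e^{-x}dx.
\end{equation}
The integrand is concave on this interval. Its values at
$x=1,\,1.5,\,2,\,2.5$ are $0.368,\,0.615,\,0.766,\,0.811$, so the
trapezoid rule shows that the integral exceeds $0.98$. Multiplying by
$12/37$ gives our main result,
\begin{equation}
|Y_B|\geq0.032\;|\epsilon|\,f_2\,Y_0\,e^{-w}.
\label{main}
\end{equation}

As a function of $C$, the product $|\epsilon|f_2$ is largest when
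$2\Gamma_r(T_2)=\Gamma_d$. There it equals
\begin{equation}
\frac{|a|M(1-r)^2|\sin\alpha|}{128\sqrt2}
\sqrt{\frac{(1-\rho)\,m}{T_2^5}}.
\end{equation}
This is linear in the small coupling $a$, whereas the usual CP asymmetry
is quadratic in $Y_\nu$. It reaches $10^{-4}$ in our examples, while the
bound of Ref.~\cite{DI} for a neutrino of the same mass is about
$10^{-12}$.

We turn to numerical examples, all obtained from the closed formulas
above. We take $|\sin\alpha|=1$, $g_Y^2+g_2^2=0.53$, and
\begin{eqnarray*}
&&(m_\phi,\,m,\,M,\,m_0)=(2,\,4,\,5,\,12)~{\rm TeV},\\
&&(\mu',\,M_{B-L},\,M_{\tilde B},\,M_{\tilde W})
=(10,\,20,\,25,\,25)~{\rm TeV}.
\end{eqnarray*}
The remaining superpartners lie at or above 10 TeV. This includes the
real partner of $\phi$, so $B_N^2$ has its natural size of tens of
TeV$^2$. The masses $M_{Ni}\geq5$ TeV and their splittings do not enter
Eq.~(\ref{main}).

Equations (\ref{choice}), (\ref{width}) and (\ref{Y0}) give
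\begin{eqnarray*}
&&\Gamma=1.38\times10^{-13}~{\rm GeV},\qquad
|\kappa|^2=5.34\times10^{-15},\\
&&\Gamma_0=1.92\times10^{-11}~{\rm GeV},\qquad k_0=0.0617,\\
&&Y_0=1.34\times10^{-4}\,e^{-0.34}=9.5\times10^{-5}.
\end{eqnarray*}
In Eq.~(\ref{w}) we have $H(m)=2.25\times10^{-11}$ GeV, $z_1=18.07$ and
$z_1^3K_3(z_1)=3.1\times10^{-5}$.

\begin{table}[t]
\caption{Three examples. The bound on $|Y_B|$ is Eq.~(\ref{main}), and
$\delta m_\nu$ is given by Eq.~(\ref{mnu}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
&I&II&III\\
\hline
$g$&1&0.3&0.3\\
$v'$ [TeV]&6&7&7\\
$|a|$ [GeV]&0.25&0.25&0.10\\
\hline
$M_{Z'}$ [TeV]&17.0&5.9&5.9\\
$C$ [TeV$^{-1}$]&0.0516&0.0183&0.0183\\
$|\epsilon|$ [$10^{-3}$]&2.00&0.706&0.706\\
$\Gamma_d$ [$10^{-7}$ GeV]&2.33&2.33&0.373\\
$2\Gamma_r(T_2)$ [$10^{-7}$ GeV]&52.0&6.50&6.50\\
$f_2$&0.043&0.264&0.054\\
$w$&0.14&0.14&0.023\\
\hline
bound on $|Y_B|$ [$10^{-10}$]&2.2&4.9&1.1\\
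$\delta m_\nu$ [eV]&0.028&0.010&0.002
\end{tabular}
\end{ruledtabular}
\end{table}

The results are in Table~\ref{tab}. Case I has the same $g$, $v'$ and
decaying-particle mass as Ref.~\cite{KKMO}, and the $B-L$ gaugino supplies
80\% of its CP asymmetry. In cases II and III the $Z'$ is just above the
LHC dilepton limits of about 5 TeV \cite{CMS}. Each bound exceeds
Eq.~(\ref{obs}). Since $Y_B\propto\sin\alpha$ at fixed $|\kappa|$, a
suitable phase gives the observed value and sign. Equation (\ref{mix})
requires $\xi\sim10^{-6}$, the same size as the small mixing angle assumed
in Ref.~\cite{KKMO}.

These values of $a$ are compatible with neutrino masses. They amount to a
seesaw coupling $Y_\nu\simeq3\times10^{-6}$ times a mass of 30--80 TeV.
After electroweak breaking, $\phi$ mixes with the left-handed sneutrino
through $av$, where $v=174$ GeV. This induces a one-loop neutrino
mass \cite{GH}. Closing the slepton lines of ${\cal OO}$ gives
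\begin{eqnarray}
\delta m_\nu&=&\frac{|Ca^2|v^2}{16\pi^2}
\int_0^\infty\frac{y\,dy}{(y+m^2)^2(y+m_\phi^2)}
\nonumber\\
&=&\frac{|Ca^2|v^2}{16\pi^2m^2}\,
\frac{1-\rho+\rho\ln\rho}{(1-\rho)^2}.
\label{mnu}
\end{eqnarray}
In all three cases this is below the atmospheric scale of 0.05 eV. The
matrix $Y_\nu$ is free and can fit the oscillation data without large
cancellations. For comparison, the example with zero initial abundance in
the ungauged model of Ref.~\cite{Racker2} has a lighter decaying particle,
at 2.5 TeV. It uses a Casas-Ibarra angle with imaginary part 5, which
implies a cancellation in $m_\nu$ of one part in
$\cosh^25\simeq5\times10^3$.

The reactions left out of Eqs.~(\ref{BE1}) and (\ref{BE2}) are small for
$T\leq T_1$. Inverse decays of $N_i$ add about
$[\Gamma_{Ni}/4H(M_{Ni})]\,y^3K_3(y)$ to $w$, with
$y=M_{Ni}/T_1\geq22.6$. For seesaw widths this is of order $10^{-5}$.
Inverse decays into $P$ occur at a rate per slepton below $\Gamma$, far
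smaller than $D$. Conversion of a slepton into a superpartner above 10 TeV
carries a Boltzmann factor below $e^{-27}$. The reactions
$\tilde\ell\tilde\ell\to\ell\ell$ and $\tilde\ell\phi\to\ell N$ need a
second heavy particle, whose density is below $3\times10^{-4}\,T^3$. With
cross sections of order $|C|^2/4\pi$ or less, they change $R$ by a few per
cent at most. The momentum dependence of the gaugino propagators changes
$\epsilon$ and $R$ by about 10\% or less. We expect thermal and
higher-order corrections of a few tens of per cent, which is within the
margins of cases I and II.

Two assumptions depend on the $B-L$ Higgs potential, which we have not
specified. The first is that $\phi$ stays in equilibrium. For
$\theta\simeq\pi/4$ one $B-L$ Higgs boson $h'$ is light, and we take it to
be lighter than $\phi$. The $F$-term quartic coupling then gives the
estimate
\begin{equation}
\langle\sigma v\rangle_{\phi\phi\to h'h'}\sim
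\frac{(M_N/v')^4}{64\pi m_\phi^2}\simeq
10^{-9}\left(\frac{M_N}{v'}\right)^4{\rm GeV}^{-2}.
\label{ann}
\end{equation}
The relative excess of $\phi$ is
$\Gamma Y_P/[2s\langle\sigma v\rangle(Y_\phi^{eq})^2]$. It is at most a few
per cent for $T\geq T_2$ if
$\langle\sigma v\rangle\gtrsim10^{-10}$ GeV$^{-2}$. The field $\phi$ is
stable and is a known dark matter candidate \cite{DM}. The decays of $P$
have ended by $T\simeq50$ GeV, so its relic abundance is at most about
$H/(s\langle\sigma v\rangle)$ at that temperature. This is acceptable for
$\langle\sigma v\rangle\gtrsim4\times10^{-9}$ GeV$^{-2}$, which
Eq.~(\ref{ann}) reaches for $M_N\sim1.5\,v'$. This is an estimate, and we
have not computed the relic density. The second assumption is that the
$B-L$ phase transition releases little entropy after $P$ is produced. Any
such dilution divides $Y_B$, and cases I and II tolerate factors of 2.5
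and 5.6.

In conclusion, thermal leptogenesis without a resonance is compatible with
a $B-L$ gauge symmetry broken at 6--7 TeV, with a coupling of order one,
and with a sneutrino bilinear of natural size. To our knowledge, this is
the first nonresonant thermal mechanism at such a scale and coupling that
survives the rescattering implied by its own CP asymmetry. It needs no
initial abundance, no $R$-parity violation and no cancellation in the
neutrino mass matrix. It does need one vector multiplet beyond the model
of Ref.~\cite{KKMO}, the mass ordering (\ref{order}), and a lifetime of $P$
comparable to the age of the Universe at the electroweak crossover. Under
these conditions the $Z'$ mass and coupling affect the asymmetry only
through $\kappa$ and $C$, and the $Z'$ can lie just above its present
experimental limit.

\end{document}
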